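\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Zero mobility and gradient discontinuities by covering]{A covering proof of zero mobility and of surface tension gradient discontinuities in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Feldman and Morfe on interfaces in periodic media: gradient discontinuities of the effective surface tension are generic, and the curvature and Allen--Cahn flows can be pinned at every direction. All of the results come from one explicit perturbation of the medium, after which space is covered by bounded smooth strict subsolutions. No barriers have to be patched together. The argument also extends the pinning results from planar examples to a dense set of media in every dimension, and to an open dense set in the diffuse interface case.
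\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharp interface models}
Fix $d\geq2$, $\Lambda>1$ and $p\in(d,\infty)$. A $\Z^d$-periodic medium $a$ with values in $[1,\Lambda]$ assigns to a set $S$ of locally finite perimeter the energy
\[
E_a(S;U)=\int_{\partial^*S\cap U}a\,d\mathcal H^{d-1},\qquad U\subset\R^d\text{ Borel}.
\]
The effective surface tension $\bar\sigma(n,a)$ is the limit, as $T\to\infty$, of the least energy in $B_T$ with boundary data $\{x\cdot n\leq0\}$, divided by $\omega_{d-1}T^{d-1}$. We extend it one-homogeneously in $n$.

Chambolle, Goldman and Novaga \cite{CGN} related the regularity of $\bar\sigma$ to gaps in the family $\mathcal M(n,a)$ of strongly Birkhoff plane-like minimizers (see Section \ref{s.planelike}). Let
\[
\mathcal A_n=\{a\in C^\infty(\T^d;[1,\Lambda]):\mathcal M(n,a)\text{ has a gap}\}.
\]
If $n$ satisfies a rational relation, meaning that $n\cdot k=0$ for some $k\in\Z^d\setminus\{0\}$, their theorem says that $\mathcal A_n$ is exactly the set of media for which $\bar\sigma$ has a gradient discontinuity at $n$.

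This note reproves the four main theorems of Feldman and Morfe \cite{FM}. The first is \cite[Theorem 1.1]{FM}.

\begin{theorem}\label{t.generic}
Give $C^\infty(\T^d;[1,\Lambda])$ the topology of $C(\T^d)$ or of $W^{1,p}(\T^d)$. Then $\mathcal A_n$ is open for every $n\in S^{d-1}$, and $\bigcap_{n\in S^{d-1}}\mathcal A_n$ contains an open dense set. In particular, on an open dense set of media, $\bar\sigma$ has a gradient discontinuity at every direction satisfying a rational relation.
\end{theorem}

\begin{remark}
The statement in \cite{FM} speaks of gradient discontinuities at every $n$. At directions with no rational relation $\bar\sigma$ is always differentiable \cite{CGN}, so there the statement has to be read in terms of gaps. This is also how $\mathcal A_n$ is defined in the proof in \cite{FM}. That proof gives the density of $\bigcap_n\mathcal A_n$; here its interior is dense as well.
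\end{remark}

\subsection{Interface pinning}
The gradient flow of $E_a$ with a constant force $F$ moves a boundary with normal velocity $-a\kappa-Da\cdot\nu+F$. Here $\nu$ is the outward normal and $\kappa=\div\nu$. After parabolic rescaling, the level set equation is
\begin{equation}\label{e.ls}
u^\ep_t=a(\tfrac x\ep)\operatorname{tr}\big((\mathrm{Id}-\widehat{Du^\ep}\otimes\widehat{Du^\ep})D^2u^\ep\big)+\tfrac1\ep Da(\tfrac x\ep)\cdot Du^\ep+\tfrac1\ep F|Du^\ep|,
\end{equation}
where $\hat q=q/|q|$.

\begin{theorem}\label{t.pinning}
There is a set $\mathcal P\subset C^\infty(\T^d;[1,\Lambda])$, dense in $C(\T^d;[1,\Lambda])$ and in $W^{1,p}(\T^d;[1,\Lambda])$, with the following property. For each $a\in\mathcal P$ there are $F_a,R>0$ such that, if $|F|<F_a$, $\ep>0$ and $u^\ep$ is the viscosity solution of \eqref{e.ls} with initial datum $u_0\in UC(\R^d)$, then
\begin{equation}\label{e.rate}
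|u^\ep(x,t)-u_0(x)|\leq\sup_{|y-x|\leq R\ep}|u_0(y)-u_0(x)|\qquad\text{for all }x\in\R^d,\ t\geq0.
\end{equation}
In particular, $u^\ep\to u_0$ uniformly in $\R^d\times[0,\infty)$ as $\ep\to0$.
\end{theorem}

Taking $d=2$ and $a\in\mathcal P$ with $\|a-1\|_\infty\leq\zeta$ gives \cite[Theorem 1.4]{FM}. For linear $u_0$, \eqref{e.rate} says that a planar front never travels farther than $R\ep$. Thus the pinning interval contains $(-F_a,F_a)$ at every direction, and the mobility, which is the derivative of the front speed at $F=0$, vanishes identically.

\subsection{Diffuse interface models}
Let $W\in C^3([-3,3];[0,\infty))$ satisfy
\[
\{W=0\}=\{-1,1\},\qquad\{W'=0\}=\{-1,0,1\},\qquad W''(\pm1)>0>W''(0).
\]
For small $|\alpha|$, let $u^-(\alpha)<u^0(\alpha)<u^+(\alpha)$ be the zeros of $W'-\alpha$. Given $\theta\in C(\T^d;[1,\Lambda^2])$ and $\delta>0$, consider the energy
\[
\mathcal{AC}^\delta_\theta(u;U)=\int_U\Big(\frac\delta2|Du|^2+\delta^{-1}\theta W(u)\Big)dx
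\]
and its forced, rescaled gradient flow
\begin{equation}\label{e.ac}
\delta(u^\ep_t-\Delta u^\ep)+\ep^{-2}\theta(\tfrac x\ep)\big(\delta^{-1}W'(u^\ep)-F\big)=0.
\end{equation}

\begin{theorem}\label{t.diffuse}
There is an open dense set $\mathcal O\subset C(\T^d;[1,\Lambda^2])$, whose intersection with $W^{1,p}(\T^d;[1,\Lambda^2])$ is open and dense in that space, with the following property. For each $\theta\in\mathcal O$ there are $\delta_0,F_0>0$ such that, for all $\delta\in(0,\delta_0)$:
\begin{itemize}
\item[(i)] If $|F|<F_0$ and $u^\ep$ solves \eqref{e.ac} with initial datum $u_0\in UC(\R^d;[-3,3])$, then, as $\ep\to0$,
\[
u^\ep\to u^\pm(F\delta)\quad\text{locally uniformly in }\{\pm(u_0-u^0(F\delta))>0\}\times(0,\infty).
\]
\item[(ii)] There is no foliation of $\R^d\times(-1,1)$ by graphs of entire solutions of $\delta^2\Delta u=\theta W'(u)$. In particular, the family of strongly Birkhoff plane-like minimizers of $\mathcal{AC}^\delta_\theta$ has gaps at every direction.
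\end{itemize}
\end{theorem}

This contains \cite[Theorems 1.9 and 1.10]{FM}. The dense $G_\delta$ set there can be taken to be $\mathcal O$, with $I(\theta)=(0,\delta_0)$, and $\theta\equiv1$ is an accumulation point of $\mathcal O$ by density.

\subsection{Literature}
Plane-like minimizers of $E_a$ were constructed by Caffarelli and de la Llave \cite{CL}. Examples with gaps go back to Bangert \cite{B1}, and Nguyen \cite{N} recently gave a min-max criterion for them. For a current account of homogenization and pinning of curvature flows, see Fischer and Ingmanns \cite[Section 2]{FI}.

The closest work is \cite{FM}, which uses two constructions. Gaps come from one small strict subsolution, produced by changing the medium in a thin layer, together with a sliding argument and the viscosity property of minimizers. Pinning comes from a planar network of local supersolutions, joined along the boundaries of lattice polygons. Diffuse barriers are then built from the distance to the resulting piecewise smooth curves.

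We keep the thin layer perturbation of \cite{FM}, but apply it to enough sets to cover space. A front cannot retreat from a strict subsolution that it encloses, so pinning follows one set at a time. The only issue is that the layers cross, and we arrange that they cross at right angles, so that they do not interact. The remaining results follow from one energy inequality for strict subsolutions.

Several ingredients are borrowed. Compact barriers for forced curvature flow appear in Cardaliaguet, Lions and Souganidis \cite{CLS}. Novaga and Valdinoci used closed curves of prescribed curvature to obtain a pinning effect for a dense set of planar forcing terms \cite{NV1}, and constructed diffuse analogues \cite{NV2}. The covering of $\R^d$ by $d+1$ shifted families of cubes is classical in dimension theory; see \cite{O}. Lemma \ref{l.energy} is a calibration argument of the kind used for mean convex sets, for instance in \cite{DL}. In Section \ref{s.diffuse} we use the Modica--Mortola bounds \cite{M}, the local minimization method of Kohn and Sternberg \cite{KS}, and the density estimate of Caffarelli and C\'ordoba \cite{CC}, proved with a cutoff competitor as in Cesaroni, Muratov and Novaga \cite[Appendix]{CMN}. The initial layer is handled by ODE comparison, in the spirit of Chen \cite{C}.

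These arguments are all written out below. Apart from textbook facts, the only results we quote are (P1)--(P3) in Section \ref{s.planelike}. They are also quoted in \cite{FM}, and are needed only for Theorem \ref{t.generic}.

\subsection{Organization of the paper}
Section \ref{s.prelim} introduces traps, our name for the barriers. Section \ref{s.sharp} constructs the media and proves Theorem \ref{t.pinning}. Theorem \ref{t.diffuse}(i) is proved in Section \ref{s.diffuse}, Theorem \ref{t.generic} in Section \ref{s.gaps}, and Theorem \ref{t.diffuse}(ii) in Section \ref{s.diffusegaps}. Section \ref{s.gaps} does not depend on Section \ref{s.diffuse}.

\section{Preliminaries}\label{s.prelim}

\subsection{Traps}
The letters $c,C$ denote positive constants that may change from line to line.

\begin{definition}
A \emph{trap} for $a\in C^\infty(\T^d;[1,\Lambda])$ is a nonempty, bounded, connected open set $\Omega\subset\R^d$ with smooth boundary such that
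\[
-a\kappa-Da\cdot\nu>0\quad\text{on }\partial\Omega.
\]
We let $\mathcal P$ be the set of those $a$ whose traps cover $\R^d$.
\end{definition}

Integer translates of traps are traps. By compactness of $\T^d$, each $a\in\mathcal P$ has finitely many traps $\Omega_j$ and closed balls $K_j\subset\Omega_j$ such that
\begin{equation}\label{e.cover}
\textstyle\bigcup_j(K_j+\Z^d)=\R^d.
\end{equation}
Given a trap $\Omega$, we write $\rho$ for the signed distance to $\partial\Omega$, negative in $\Omega$. It is smooth near $\partial\Omega$, with $D\rho=\nu$ and $\Delta\rho=\kappa$ on $\partial\Omega$.

\subsection{An energy inequality}
Removing a small set from a trap increases its energy. This fact is not needed for Theorem \ref{t.pinning}.

\begin{lemma}\label{l.energy}
If $\Omega$ is a trap for $a$, there are $m,c>0$ such that every set $H\subset\Omega$ of finite perimeter with $|H|\leq m$ satisfies
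\[
E_a(\Omega\setminus H;\R^d)-E_a(\Omega;\R^d)=E_a(H;\Omega)-E_a(H;\partial\Omega)\geq c|H|.
\]
\end{lemma}

\begin{proof}
The equality holds because, up to $\mathcal H^{d-1}$-null sets, $\partial^*(\Omega\setminus H)$ consists of $\partial^*H\cap\Omega$ and $\partial\Omega\setminus\partial^*H$.

Let $X=a\,\xi(\rho)D\rho$, where $\xi:\R\to[0,1]$ is smooth, is supported close to $0$, and equals $1$ exactly at $0$. On $\partial\Omega$ we have $X=a\nu$ and $\div X=a\kappa+Da\cdot\nu<0$. For small $r>0$, the set $U=\{\rho<-r\}$ is smooth and connected, and there is $c>0$ with
\[
\div X\leq-c\ \text{ in }\Omega\setminus U,\qquad|X|\leq a-c\ \text{ in }U.
\]
Since $|X|\leq a$ everywhere, the divergence theorem on $H$ gives
\begin{align*}
E_a(H;\partial\Omega)&\leq\int_H\div X\,dx+\int_{\partial^*H\cap\Omega}|X|\,d\mathcal H^{d-1}\\
&\leq-c|H|+E_a(H;\Omega)+\big(C|H\cap U|-c\Per(H;U)\big).
\end{align*}
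If $m\leq|U|/2$, the relative isoperimetric inequality gives $|H\cap U|\leq Cm^{1/d}\Per(H;U)$. Hence the last bracket is nonpositive when $m$ is small.
\end{proof}

\section{Sharp interfaces: a dense set of media pinned at every direction}\label{s.sharp}

We first construct the media, and then check that a trap holds the front.

\subsection{Construction of the media}
The traps will be rounded cubes from $d+1$ diagonally shifted grids.

\begin{lemma}\label{l.dense}
$\mathcal P$ is dense in $C(\T^d;[1,\Lambda])$ and in $W^{1,p}(\T^d;[1,\Lambda])$.
\end{lemma}

\begin{proof}
It suffices to approximate a smooth $a_0$ with $1<a_0<\Lambda$. Put $s=\frac1{2(d+1)}$, so that the sets $I_j=\frac j{d+1}+(-s,s)+\Z$, $0\leq j\leq d$, are pairwise disjoint. Let $g:\R\to[0,2]$ be a smooth $1$-periodic bump function with $g(0)=2$, $g=0$ outside $I_0$, and $g'\neq0$ wherever $0<g<2$. Define
\[
f_j(x)=\sum_{i=1}^dg\Big(x_i-\frac j{d+1}\Big),\qquad0\leq j\leq d.
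\]
These functions have three properties.
\begin{itemize}
\item[(a)] \emph{The sets $\{f_j<1\}$ cover $\R^d$.} The $d$ coordinates of a point $x$ miss one of the $d+1$ sets $I_j$, and for that $j$ we have $f_j(x)=0$.
\item[(b)] \emph{The components of $\{f_j<1\}$ are bounded, and $Df_j\neq0$ on $\{f_j=1\}$.} Indeed, $f_j\geq2$ on the hyperplanes $x_i\in\frac j{d+1}+\Z$. If $f_j(x)=1$, some summand lies in $(0,1]$, and the corresponding partial derivative is nonzero.
\item[(c)] \emph{$Df_j\cdot Df_l\equiv0$ for $j\neq l$.} This holds because $\partial_if_j(x)=0$ unless $x_i\in I_j$.
\end{itemize}
Fix $\phi\in C_c^\infty((-1,1))$ with $\phi'(0)=1$, and for $A,\tau>0$ set
\[
a=a_0-A\tau\sum_{j=0}^d\phi\Big(\frac{f_j-1}\tau\Big).
\]
For fixed $A$, we have $a\to a_0$ uniformly as $\tau\to0$, so $1<a<\Lambda$ for small $\tau$. Moreover, $D(a-a_0)$ is bounded independently of $\tau$ and is supported in $\bigcup_j\{|f_j-1|<\tau\}$. By (b) the measure of this set in $\T^d$ tends to zero, so $a\to a_0$ in $W^{1,p}$ too.

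On $\{f_j=1\}$, the outward normal to $\{f_j<1\}$ is $\nu=Df_j/|Df_j|$. By (c), only the $j$th term of the sum contributes to $Da\cdot\nu$. Therefore
\[
-a\kappa-Da\cdot\nu\geq A|Df_j|-\Lambda|\kappa|-|Da_0|\quad\text{on }\{f_j=1\}.
\]
The right side does not depend on $\tau$, and by (b) and periodicity it is positive for large $A$. Fix such an $A$ and then take $\tau$ small. Every component of every $\{f_j<1\}$ is a trap, so $a\in\mathcal P$ by (a).
\end{proof}

\subsection{Homogenization of the level set equation}

\begin{proof}[Proof of Theorem \ref{t.pinning}]
Let $a\in\mathcal P$, with traps $\Omega_j$ as in \eqref{e.cover}, and set
\[
F_a=\min_j\min_{\partial\Omega_j}(-a\kappa-Da\cdot\nu),\qquad R=\max_j\operatorname{diam}\Omega_j.
\]
Since $u(x,t)=u^\ep(\ep x,\ep^2t)$ solves \eqref{e.ls} with $\ep=1$, we may assume $\ep=1$. Let $|F|<F_a$ and let $\Omega$ be an integer translate of some $\Omega_j$. These sets cover $\R^d$, so \eqref{e.rate} will follow from
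\[
\min_{\overline\Omega}u_0\leq u\leq\max_{\overline\Omega}u_0\quad\text{in }\Omega\times[0,\infty).
\]
We prove the lower bound. The upper bound follows on replacing $(u,F)$ by $(-u,-F)$.

Let $\ell=\min_{\overline\Omega}u_0$ and $\eta,T>0$. Choose $r>0$ so small that $u_0>\ell-\eta$ in $N=\{\rho\leq r\}$, and that $\rho$ is smooth with $-a\Delta\rho-Da\cdot D\rho+F>0$ in $\{|\rho|\leq r\}$. Let
\[
\psi(x,t)=\ell-\eta-\frac\eta{T-t}-h(\rho(x)),
\]
where $h$ is smooth and nondecreasing, $h=0$ on $(-\infty,0]$, and $h(r)$ is so large that $\psi<u$ on $\partial N\times[0,T)$. Where $h'(\rho)>0$, the right side of \eqref{e.ls} evaluated on $\psi$ equals
\[
h'(\rho)\,(-a\Delta\rho-Da\cdot D\rho+F)>0.
\]
Where $h'(\rho)=0$, also $h''(\rho)=0$, so both $D\psi$ and $D^2\psi$ vanish. Since $\psi_t<0$ and $u$ is a viscosity supersolution, $u-\psi$ has no interior local minimum in $N\times[0,T)$. It is positive at $t=0$ and on $\partial N$, and it tends to $+\infty$ as $t\to T$. Hence $u>\psi$ in $N\times[0,T)$. Letting $\eta\to0$ gives $u\geq\ell$ in $\Omega\times[0,T)$, and $T$ was arbitrary.
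\end{proof}

\section{Pinning of diffuse interfaces}\label{s.diffuse}

The plan is the same as above, with each trap replaced by a subsolution defined on it. We find the subsolution by minimization. This requires no derivatives of $\theta$, and so it works in a uniform neighborhood of $a^2$ that does not shrink with $\delta$.

\begin{lemma}\label{l.bump}
Let $\Omega$ be a trap for $a$ and let $K\subset\Omega$ be compact. There is $\beta\in(0,\frac12)$ with the following property. If $0<\delta<\beta$ and $\theta\in C(\T^d;[1,\Lambda^2])$ satisfies $\|\theta-a^2\|_\infty<\beta$, then there is $w\in C^1(\overline\Omega)$ such that
\begin{gather*}
-\delta\Delta w+\theta\big(\delta^{-1}W'(w)+\beta\big)\leq0\quad\text{weakly in }\Omega,\\
-2\leq w\leq1-\beta\delta\ \text{ in }\Omega,\qquad w\leq-1-\beta\delta\ \text{ on }\partial\Omega,\qquad w\geq\tfrac12\ \text{ in }K.
\end{gather*}
\end{lemma}

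The statement remains true if $\beta$ is decreased.

\subsection{Proof of Lemma \ref{l.bump}}
For $|s|\leq1$ let
\[
\Phi(s)=\int_{-1}^s\sqrt{2W(t)}\,dt,\qquad Z(s)=\int_s^1(1-t^2)\,dt\in[0,(1-s)^2].
\]
Let $\gamma\in(0,1)$, and suppose that $\delta<\gamma$ and $\|\theta-a^2\|_\infty<\gamma$. With $m$ from Lemma \ref{l.energy}, the direct method gives a minimizer $u$ of
\[
J(u)=\mathcal{AC}^\delta_\theta(u;\Omega)-\gamma\int_\Omega\theta Z(u)\,dx
\]
among $u\in-1+H^1_0(\Omega)$ with $|u|\leq1$ and $\int_\Omega(1-u)^2\leq4m$.

\smallskip
\textbf{Step 1: The minimizer is close to $1$ on average.} We claim that, uniformly in $\delta$, $\theta$ and $u$,
\begin{equation}\label{e.small}
\int_\Omega\big(\delta^2|Du|^2+(1-u)^2\big)dx\to0\quad\text{as }\gamma\to0.
\end{equation}
Consider any sequence of such data with $\gamma\to0$. For $\eta>0$, let $q$ solve $q'=\sqrt{2W(q)+\eta}$, $q(0)=-1$, until it reaches $1$, and let $q=1$ afterwards. The function $q(a|\rho|/\delta)$ differs from $1$ only within distance $C_\eta\delta$ of $\partial\Omega$, so it is eventually admissible. By the coarea formula, its energy $J$ tends to
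\[
E_a(\Omega;\R^d)\int_0^\infty\big(\tfrac12(q')^2+W(q)\big)dt\leq E_a(\Omega;\R^d)\int_{-1}^1\sqrt{2W+\eta}\,ds.
\]
The last term in $J$ is $O(\gamma)$. Using Young's inequality and minimality, and letting $\eta\to0$, we obtain
\[
\limsup\int_\Omega\sqrt\theta\,|D\Phi(u)|\,dx\leq\limsup\mathcal{AC}^\delta_\theta(u;\Omega)\leq\Phi(1)E_a(\Omega;\R^d).
\]
In particular $\int_\Omega(\delta^2|Du|^2+W(u))\to0$, and $\Phi(u)$, extended by zero, is bounded in $BV(\R^d)$. Along a subsequence, therefore, $u\to1-2\chi_H$ a.e.\ in $\Omega$, where $H\subset\Omega$ has finite perimeter and $|H|\leq m$. Lower semicontinuity gives $E_a(\Omega\setminus H;\R^d)\leq E_a(\Omega;\R^d)$, so $|H|=0$ by Lemma \ref{l.energy}. This proves \eqref{e.small}.

For small $\gamma$ the integral constraint is thus inactive. The constraint $|u|\leq1$ produces no multiplier either: $W$ and $Z$ extend by constants outside $[-1,1]$ to $C^1$ functions, and truncation does not increase the extended functional. Hence
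\begin{equation}\label{e.el}
-\delta\Delta u+\theta\big(\delta^{-1}W'(u)+\gamma(1-u^2)\big)=0\quad\text{in }\Omega,
\end{equation}
and $u\in C^1(\overline\Omega)$ by elliptic regularity.

\smallskip
\textbf{Step 2: For small $\gamma$, $u\geq\frac34$ in $K$.} In this step $c$ and $C$ depend only on $d,\Lambda,W$. Suppose that $u(x_0)<\frac34$ with $x_0\in K$. Let $L=\lfloor\operatorname{dist}(K,\partial\Omega)/\delta\rfloor$ and
\[
v(y)=1-u(x_0+\delta y),\qquad M(r)=\int_{B_r}(|Dv|^2+v^2)\,dy\quad(1\leq r\leq L).
\]
We have $0\leq v\leq2$, $|\Delta v|\leq C$ and $v(0)>\frac14$, so the interior gradient estimate gives $M(1)\geq c$. On the other hand, \eqref{e.small} gives
\begin{equation}\label{e.Msmall}
\delta M(L)^{1/d}\to0\quad\text{as }\gamma\to0.
\end{equation}

Fix $1\leq r\leq L-1$ and put $N=M(r+1)-M(r)$. Let $z=\xi v$, where $\xi(y)=\min\{1,(r+1-|y|)_+\}$. The rescaled energy
\[
I(v)=\int_{B_{r+1}}\Big(\tfrac12|Dv|^2+\theta(x_0+\delta y)\big(W(1-v)-\gamma\delta Z(1-v)\big)\Big)dy
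\]
has an integrand bounded in absolute value by $C(|Dv|^2+v^2)$. The function $v-z$ is an admissible competitor for $v$, because $0\leq v-z\leq v$ and $z=0$ outside $B_{r+1}$. Since $z=v$ in $B_r$,
\[
I(z)\leq I(v)+CN\leq I(v-z)+CN\leq CN.
\]
As $\theta\geq1$ and $Z(1-z)\leq z^2$, it follows that
\[
Q:=\int\big(\tfrac12|Dz|^2+W(1-z)\big)dy\leq CN+C\delta M(r).
\]
The function $\Phi(1)-\Phi(1-z)$ has compact support, and its gradient has $L^1$ norm at most $Q$. The Sobolev inequality therefore gives $|\{z>1\}|\leq CQ^{d/(d-1)}$. Where $z\leq1$ we have $z^2\leq CW(1-z)$. Thus $M(r)\leq C(Q+Q^{d/(d-1)})$, and since $M(r)\geq c$,
\[
M(r)^{1-1/d}\leq CQ\leq CN+C\delta M(r).
\]
For small $\gamma$, \eqref{e.Msmall} lets us absorb the last term, leaving $M(r+1)\geq M(r)+cM(r)^{1-1/d}$. Together with $M(r)\geq c$, this implies $M(r+1)^{1/d}\geq M(r)^{1/d}+c$. Hence $M(L)^{1/d}\geq cL$, which contradicts \eqref{e.Msmall} when $\gamma$ is small.

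\smallskip
\textbf{Step 3: Lowering the minimizer.} Fix $\gamma$ as required by Steps 1 and 2. Since $W''(\pm1)>0$, there is $\lambda>0$ such that $\lambda W''(s)+\gamma(1-s^2)$ has a positive minimum on $[-1,1]$. By \eqref{e.el}, the function $w=u-\lambda\delta$ satisfies
\[
-\delta\Delta w+\delta^{-1}\theta W'(w)=-\theta\big(\lambda W''(u)+\gamma(1-u^2)+O(\delta)\big).
\]
All the assertions now hold for sufficiently small $\beta<\min\{\gamma,\lambda\}$. \qed

\subsection{Proof of Theorem \ref{t.diffuse}(i)}\label{s.proofdiffuse}
For $a\in\mathcal P$, choose $\beta=\beta(a)$ so that Lemma \ref{l.bump} holds for each pair $(\Omega_j,K_j)$ in \eqref{e.cover}, both for $W$ and for the reflected potential $s\mapsto W(-s)$. Define
\[
\mathcal O=\bigcup_{a\in\mathcal P}\{\theta\in C(\T^d;[1,\Lambda^2]):\|\theta-a^2\|_\infty<\beta(a)\}.
\]
This set is open in both topologies. It is dense in both by Lemma \ref{l.dense}, applied to $\sqrt\theta$.

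Fix $\theta\in\mathcal O$ and a corresponding $a$, and let $\delta_0=\beta$. Choose $F_0\in(0,\beta)$ so small that, for $|F|<F_0$ and $\delta<1$, the zeros $u^\pm=u^\pm(F\delta)$ and $u^0=u^0(F\delta)$ are defined and satisfy $|u^\pm\mp1|<\beta\delta$ and $|u^0|<\frac12$. Now fix $\delta<\delta_0$ and $|F|<F_0$, and let $w_j$ be the functions given by Lemma \ref{l.bump}. By reflection, it is enough to prove the convergence to $u^+$.

The function $U(y,s)=u^\ep(\ep y,\ep^2s)$ solves
\[
U_s-\Delta U=\theta(y)G(U),\qquad G=\delta^{-2}(F\delta-W'),
\]
and each $w_j$ is a stationary subsolution of this equation in $\Omega_j$. Let $z_b$ solve $z_b'=G(z_b)$, $z_b(0)=b$. Since $\theta\geq1$, $z_b$ is a subsolution if $G(b)>0$ and a supersolution if $G(b)<0$. Consequently
\begin{equation}\label{e.ode}
z_{-3}(s)\leq U(\cdot,s)\leq z_3(s),\qquad\text{and }z_{\pm3}(s)\to u^\pm\text{ as }s\to\infty.
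\end{equation}
We also need a local version. Let $b,b'\in(u^0,u^+)$. For every sufficiently large $T$ there is $L$, independent of $\ep$, $y$ and $s$, such that
\begin{equation}\label{e.gen}
U(\cdot,s)\geq b\ \text{ in }B_L(y)\quad\Longrightarrow\quad U(y,s+T)\geq b'.
\end{equation}
Indeed, $(z_b(t)-U(\cdot,s+t))_+$ is a subsolution of $\partial_t-\Delta-C$, is bounded by $6$, and vanishes in $B_L(y)$ at $t=0$. With $\Gamma$ the heat kernel, this gives
\[
U(y,s+T)\geq z_b(T)-6e^{CT}\int_{|x|\geq L}\Gamma(x,T)\,dx.
\]
As $z_b(T)\to u^+$, we get \eqref{e.gen} by choosing first $T$ and then $L$ large.

Let $X\subset\{u_0>u^0\}$ be compact. Choose $r>0$ and $b\in(u^0,u^+)$ with $u_0\geq b$ in $X+B_{3r}$. By \eqref{e.ode} and \eqref{e.gen}, there is $T$ such that, for all small $\ep$,
\[
U\geq-1-\beta\delta\ \text{ in }\R^d\times[T,\infty),\qquad U(\cdot,T)\geq1-\beta\delta\ \text{ in }\ep^{-1}(X+B_{2r}).
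\]
If $k\in\Z^d$ and $\Omega_j+k\subset\ep^{-1}(X+B_{2r})$, comparison in $(\Omega_j+k)\times[T,\infty)$ gives $U\geq w_j(\cdot-k)$ there. By \eqref{e.cover}, for small $\ep$,
\[
U\geq\tfrac12\quad\text{in }\ep^{-1}(X+B_r)\times[T,\infty).
\]
Given a small $\eta>0$, apply \eqref{e.gen} with $b=\frac12$ and $b'=u^+-\eta$, and use the upper bound in \eqref{e.ode}. We find $T'$ such that $|u^\ep-u^+|\leq\eta$ in $X\times[\ep^2T',\infty)$ for all small $\ep$. \qed

\section{Gradient discontinuities of the surface tension are generic}\label{s.gaps}

By Lemma \ref{l.energy}, there is an interval of volumes that a minimizer cannot occupy in a trap. An ordered family of minimizers must jump over this interval, and the jump leaves a gap.

\subsection{Plane-like minimizers}\label{s.planelike}
Let $a\in C^\infty(\T^d;[1,\Lambda])$. A \emph{Class A minimizer} is a set that minimizes $E_a$ under compactly supported perturbations. We identify it with its set of points of density one. The family $\mathcal M(n,a)$ consists of the Class A minimizers $S$ such that $\{x\cdot n<-M\}\subset S\subset\{x\cdot n<M\}$ for some $M$, and
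\begin{equation}\label{e.birkhoff}
S+k\subset S\quad\text{whenever }k\in\Z^d\text{ and }k\cdot n\leq0.
\end{equation}
It \emph{has a gap} if some closed ball of positive radius is disjoint from $\partial S$ for every $S\in\mathcal M(n,a)$. We use the following results of \cite{CGN}.
\begin{itemize}
\item[(P1)] (Density estimates, \cite[Proposition 3.1]{CGN}.) A Class A minimizer $S$ is open, and there is $c_0=c_0(d,\Lambda)>0$ such that, for $x\in\partial S$ and $r>0$,
\[
\min\{|B_r(x)\cap S|,|B_r(x)\setminus S|\}\geq c_0r^d.
\]
\item[(P2)] (\cite[Corollary 4.20]{CGN}.) $\mathcal M(n,a)$ is totally ordered by inclusion.
\item[(P3)] (\cite[Section 5]{CGN}.) If $n$ satisfies a rational relation, then $\bar\sigma(\cdot,a)$ is differentiable at $n$ if and only if $\mathcal M(n,a)$ has no gap.
\end{itemize}
Comparing $S$ with $S\setminus B_r(x)$ also gives $\Per(S;B_r(x))\leq C(d,\Lambda)r^{d-1}$ for every ball.

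\subsection{Existence of gaps}

\begin{lemma}\label{l.gap}
If $a$ has a trap, there is $\eta>0$ such that every $b\in C^\infty(\T^d;[1,\Lambda])$ with $\|b-a\|_\infty<\eta$ belongs to $\bigcap_n\mathcal A_n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a trap for $a$, let $S$ be a Class A minimizer of $E_b$, and put $H=S\cap\Omega$. Comparing $S$ with $S\setminus\Omega$ gives $E_b(H;\Omega)\leq E_b(H;\partial\Omega)$. For $\eta\leq\frac12$ it follows that
\[
E_a(H;\Omega)\leq\frac{1+\eta}{1-\eta}E_a(H;\partial\Omega)\leq E_a(H;\partial\Omega)+4\eta\Lambda\mathcal H^{d-1}(\partial\Omega).
\]
If $\eta$ is small, Lemma \ref{l.energy} leaves two possibilities: $|S\cap\Omega|\leq m/2$ or $|S\cap\Omega|>m$.

Fix $n$. We may assume that $\mathcal M(n,b)$ is nonempty, and then both possibilities occur in it, by integer translation. By (P2), there is an increasing sequence $S_i^-\in\mathcal M(n,b)$ along which $|S\cap\Omega|$ tends to its supremum over the first class. Likewise there is a decreasing sequence $S_i^+$ along which it tends to its infimum over the second class. The set
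\[
Y=\Omega\cap\bigcap_i(S_i^+\setminus S_i^-)
\]
has measure at least $m/2$. By (P2) again, $|Y\cap S|=0$ for every $S$ in the first class, and $|Y\setminus S|=0$ for every $S$ in the second.

Take a density point $y$ of $Y$, and $r>0$ with $|B_{2r}(y)\setminus Y|<c_0r^d$. If $|x-y|\leq r$ and $S\in\mathcal M(n,b)$, then one of $B_r(x)\cap S$ and $B_r(x)\setminus S$ has measure less than $c_0r^d$. So $x\notin\partial S$ by (P1).
\end{proof}

\subsection{Proof of Theorem \ref{t.generic}}
By Lemmas \ref{l.dense} and \ref{l.gap}, $\bigcap_n\mathcal A_n$ contains a uniform neighborhood of each point of the dense set $\mathcal P$. The assertion about $\bar\sigma$ then follows from (P3). Since $W^{1,p}(\T^d)$ embeds in $C(\T^d)$, it remains to show that each $\mathcal A_n$ is open in the uniform topology. As in \cite{FM}, this is a compactness argument.

We first recall, following \cite{CL}, why the interfaces have uniformly bounded width. Let $S\in\mathcal M(n,a)$ and $x,y\in\partial S$, with $L=(y-x)\cdot n>0$. By \eqref{e.birkhoff}, every closed unit lattice cube in the slab $\{z:x\cdot n\leq z\cdot n\leq y\cdot n\}$ contains a point of $y+\Z^d$ in $\overline S$ and a point of $x+\Z^d$ outside $S$. It therefore meets $\partial S$. If $L$ is large, (P1) and the relative isoperimetric inequality give $cL^d\leq\Per(S;B)\leq CL^{d-1}$ for a ball $B$ of diameter $L$ in the slab. Hence $L\leq C(d,\Lambda)$.

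Now suppose that $a_i\notin\mathcal A_n$ and $a_i\to a$ uniformly. Given a closed ball $K$, choose $S_i\in\mathcal M(n,a_i)$ and $x_i\in K\cap\partial S_i$. By the perimeter bound, after passing to a subsequence, $x_i\to x\in K$ and $S_i\to S$ in $L^1_{\rm loc}$. We may also assume that $e_i(r)=\mathcal H^{d-1}((S_i\triangle S)\cap\partial B_r)\to0$ for a.e.\ $r$. If $S'\triangle S$ is bounded, then for a.e.\ large $r$, comparison with $(S'\cap B_r)\cup(S_i\setminus B_r)$ gives
\[
E_{a_i}(S_i;B_r)\leq E_{a_i}(S';B_r)+\Lambda e_i(r).
\]
By lower semicontinuity, $S$ is a Class A minimizer of $E_a$. The width bound and \eqref{e.birkhoff} pass to the limit, so $S\in\mathcal M(n,a)$. The estimates (P1) at $x_i$ pass to the limit as well, so $x\in\partial S$. Since $K$ was arbitrary, $a\notin\mathcal A_n$. \qed

\section{Gaps are generic: diffuse interface case}\label{s.diffusegaps}

A single subsolution from Lemma \ref{l.bump} rules out a foliation, by the classical sliding argument also used in \cite[Section 6]{FM}.

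\begin{proof}[Proof of Theorem \ref{t.diffuse}(ii)]
Let $\theta\in\mathcal O$ and $\delta<\delta_0$. Let $w$ be one of the functions $w_j$ of Section \ref{s.proofdiffuse}, and $\Omega$ its trap. Suppose that the graphs of a family of entire solutions partition $\R^d\times(-1,1)$, and let $u_s$ be the member with $u_s(0)=s$. Disjoint continuous graphs are ordered, so for each $x$ the map $s\mapsto u_s(x)$ is an increasing bijection of $(-1,1)$. By Dini's theorem, $s\mapsto u_s$ is continuous into $C(\overline\Omega)$, with limits $\pm1$ as $s\to\pm1$.

Since $\frac12\leq\max w<1$, the continuous function $s\mapsto\min_{\overline\Omega}(u_s-w)$ changes sign, and so it vanishes at some $s$. The minimum is attained at a point $x_0\in\Omega$, because $w<-1$ on $\partial\Omega$. Near $x_0$ we have, weakly,
\[
\delta\Delta(u_s-w)\leq\theta\big(\delta^{-1}(W'(u_s)-W'(w))-\beta\big)\leq-\beta/2.
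\]
This is impossible near an interior minimum.

The strongly Birkhoff plane-like minimizers of $\mathcal{AC}^\delta_\theta$ in a given direction are entire solutions, so their graphs do not foliate $\R^d\times(-1,1)$. This is what it means for that lamination to have gaps; see \cite{B2} and \cite[Section 6.1]{FM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} V. Bangert, \emph{The existence of gaps in minimal foliations}, Aequationes Math. \textbf{34} (1987), 153--166.

\bibitem{B2} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 95--138.

\bibitem{CC} L. A. Caffarelli and A. C\'ordoba, \emph{Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. \textbf{48} (1995), 1--12.

\bibitem{CL} L. A. Caffarelli and R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. \textbf{54} (2001), 1403--1441.

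\bibitem{CLS} P. Cardaliaguet, P.-L. Lions and P. E. Souganidis, \emph{A discussion about the homogenization of moving interfaces}, J. Math. Pures Appl. \textbf{91} (2009), 339--363.

\bibitem{CMN} A. Cesaroni, C. B. Muratov and M. Novaga, \emph{Front propagation in geometric and phase field models of stratified media}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 153--191; arXiv:1310.2673.

\bibitem{CGN} A. Chambolle, M. Goldman and M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. \textbf{24} (2014), 1447--1489; arXiv:1205.1289.

\bibitem{C} X. Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992), 116--141.

\bibitem{DL} G. De Philippis and T. Laux, \emph{Implicit time discretization for the mean curvature flow of mean convex sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 911--930.

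\bibitem{FM} W. M. Feldman and P. S. Morfe, \emph{The occurrence of surface tension gradient discontinuities and zero mobility for Allen--Cahn and curvature flows in periodic media}, Interfaces Free Bound. \textbf{25} (2023). Numbering follows arXiv:2108.00558.

\bibitem{FI} J. Fischer and J. Ingmanns, \emph{Quantitative homogenization of forced geometric motions through random fields of obstacles}, arXiv:2603.12179.

\bibitem{KS} R. V. Kohn and P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 69--84.

\bibitem{M} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem{N} H. Nguyen, \emph{A min-max gap characterization of minimal foliations on the torus}, arXiv:2605.12428.

\bibitem{NV1} M. Novaga and E. Valdinoci, \emph{Closed curves of prescribed curvature and a pinning effect}, Netw. Heterog. Media \textbf{6} (2011), 77--88.

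\bibitem{NV2} M. Novaga and E. Valdinoci, \emph{Bump solutions for the mesoscopic Allen--Cahn equation in periodic media}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 37--49.

\bibitem{O} P. A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\end{thebibliography}

\end{document}
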